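# Two-species boson mixture on a ring: the exact mixing threshold and the energy spectrum through the Bogoliubov collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bogoliubov spectrum of two condensates on an $L$-site Bose-Hubbard ring collapses at a critical interspecies coupling. We determine the behavior of the full Hamiltonian at this point for large boson number $N$. For $L\ge6$, with arbitrary hoppings, intraspecies repulsions and populations, and for either sign of the coupling, we prove that the uniform state is the global mean-field minimum exactly up to the collapse. This establishes a conjecture of Richaud and Penna for these rings. The conjecture is false for $L=3,4,5$, although the conclusion holds on every ring for repulsive twin species. We then derive the many-body spectrum with an error bound that is uniform over the stable region and across the critical window. The collapsing ladder is replaced by the levels of an explicit planar quartic oscillator. The critical gap is of order $N^{-1/3}$, and the excited population of a weakly excited state remains $O(\sqrt N)$ at all times.

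## I. Introduction

In a lattice mixture of two bosonic species, hopping favors a uniform distribution, while the interspecies interaction favors separation or joint localization. Penna and Richaud [1] studied this competition on a ring within the Bogoliubov approximation. For twin species they obtained a harmonic spectrum and located the coupling at which it collapses and the excited populations diverge. Two questions lie beyond a quadratic theory. Is the uniform state really the ground state up to that coupling? What replaces the collapsed spectrum?

Later work examined the mean-field phases of the twin [2] and asymmetric [3] trimer. In Ref. [3] the border of the mixed phase was identified with the loss of local stability. For attractive coupling, Ref. [4] stated this identification for $L=3,4$ and conjectured it, in its Eq. (13), for every ring. For a single attractive species, however, bifurcation analysis and numerics show that the smallest rings behave exceptionally [5].

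Bogoliubov theory has been justified rigorously for mean-field bosons [6,7], for miscible mixtures [8], and for certain degenerate minimizers [9]. These results use quadratic effective Hamiltonians and do not resolve the level spacing at a collapse. The exponent $1/3$ is familiar from collective spin models [10], and anharmonic soft modes have been used, without error bounds, for the single-species soliton transition [11].

Here we answer both questions. The first is reduced to a sharp quartic inequality on the ring. Its continuum analogue is dual to an eigenvalue bound of Exner, Harrell and Loss [12]. The closest lattice results are the cubic Sobolev inequality of Frank and Ivanisvili [13] and its stability version [14]. Those hold for $L\ge4$, whereas the quartic inequality requires $L\ge6$. We borrow the Fourier splitting and a spectral sum from Ref. [13]. For the second question we combine the excitation-space localization of Ref. [7] with a nonlinear displacement of the gapped modes.

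Section II presents the model, and Section III determines the threshold. Section IV derives the spectrum. Section V applies it to the critical region and to the trimer, and Section VI contains concluding remarks.

## II. Ring-mixture Hamiltonian and Bogoliubov modes

With $\hbar=1$, $L\ge3$, $N_j=A_j^\dagger A_j$ and $M_j=B_j^\dagger B_j$, the Hamiltonian is

$$
H=\sum_{j=1}^L\Big[\tfrac{U_a}{2}N_j(N_j-1)+\tfrac{U_b}{2}M_j(M_j-1)+WN_jM_j-\big(T_aA_{j+1}^\dagger A_j+T_bB_{j+1}^\dagger B_j+{\rm H.c.}\big)\Big],
$$

where $T_\sigma>0$ and $U_\sigma\ge0$ for $\sigma=a,b$. The total populations are $N_a=N$ and $N_b=M$. As in Ref. [1], set $u_\sigma=U_\sigma N_\sigma/L$ and $w=W\sqrt{NM}/L$.

We take $N$ large at fixed $L$, $T_\sigma$, $u_\sigma$ and $M/N$. Constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, do not depend on $N$ or $w$. Site averages are written $\langle\cdot\rangle$ and scalar products $(\cdot,\cdot)$. We use

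$$
\theta_j=\frac{2\pi j}{L},\quad \kappa_k=\frac{\sin^2(\pi k/L)}{\sin^2(\pi/L)},\quad \epsilon_\sigma=4T_\sigma\sin^2\frac\pi L,\quad G_\sigma=u_\sigma+\frac{\epsilon_\sigma}2,
$$

$$
\mathsf T_k=\kappa_k\begin{pmatrix}\epsilon_a&0\\0&\epsilon_b\end{pmatrix},\qquad \mathsf U=\begin{pmatrix}u_a&w\\w&u_b\end{pmatrix}.
$$

Let $\varphi_\alpha$, $\alpha=1,\dots,L-1$, be the real sine and cosine modes of wave number $\pm\alpha$, with $\langle\varphi_\alpha^2\rangle=1$. Write their annihilators as $a_{\sigma\alpha}=(X_{\sigma\alpha}+iP_{\sigma\alpha})/\sqrt2$. The number of excited bosons is $\mathcal N=\mathcal N_a+\mathcal N_b$, with $\mathcal N_\sigma=\sum_\alpha a^\dagger_{\sigma\alpha}a_{\sigma\alpha}$.

Number conservation eliminates the zero mode and identifies the Hilbert space with the subspace $\mathcal N_\sigma\le N_\sigma$ of the Fock space of the excited modes. Parseval's identity for the site populations then gives the exact form

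$$
H=E_0+\frac12\sum_\alpha\big(P_\alpha^T\mathsf T_\alpha P_\alpha+X_\alpha^T\mathsf T_\alpha X_\alpha+R_\alpha^T\mathsf UR_\alpha\big),\tag{1}
$$

$$
R_{\sigma\alpha}=\Big[a_{\sigma\alpha}^\dagger\sqrt{1-\mathcal N_\sigma/N_\sigma}+{\rm H.c.}\Big]+\frac1{\sqrt{N_\sigma}}\sum_{\beta,\gamma}\langle\varphi_\alpha\varphi_\beta\varphi_\gamma\rangle a^\dagger_{\sigma\beta}a_{\sigma\gamma},
$$

where $E_0=\sum_\sigma[u_\sigma(N_\sigma-L)/2-T_\sigma(2N_\sigma+L)]+w\sqrt{NM}$.

The Bogoliubov approximation replaces $R$ by $\sqrt2X$. Its squared frequencies $\Omega_k^2\le\omega_k^2$ are the eigenvalues of $\mathsf T_k^{1/2}(\mathsf T_k+2\mathsf U)\mathsf T_k^{1/2}$. Since $\Omega_1^2\omega_1^2=4\epsilon_a\epsilon_b(G_aG_b-w^2)$, the frequency $\Omega:=\Omega_{\pm1}$ vanishes at

$$
|w|=w_c:=\sqrt{G_aG_b}.
$$

For twin species this is the collapse condition of Ref. [1]. Denote the other $2L-4$ frequencies by $\nu_i$. They stay bounded away from zero up to and slightly beyond $w_c$. In normal coordinates, with $q,p$ two-dimensional, the quadratic Hamiltonian is

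$$
H_2=\tfrac12(p^2+\Omega^2q^2)+\tfrac12\sum_i(\pi_i^2+\nu_i^2y_i^2).
$$

Our theorems cover two classes of mixtures:

- **(I)** $L\ge6$, arbitrary species, and either sign of $w$.
- **(II)** $L\ge3$, twin species ($T_a=T_b$, $u_a=u_b$, $N=M$), and $w\ge0$.

## III. The exact mixing threshold

For a complex profile $x$ with $\langle|x|^2\rangle=1$ and Fourier coefficients $\hat x_k=\langle xe^{-ik\theta}\rangle$, define

$$
\mathcal D(x)=\frac{\langle|x_{j+1}-x_j|^2\rangle}{4\sin^2(\pi/L)}=\sum_k\kappa_k|\hat x_k|^2,\qquad \delta(x)=1-|\hat x_0|^2,
$$

$$
\mathcal E(x)=\mathcal D(x)-\tfrac14\big\langle(|x|^2-1)^2\big\rangle .
$$

Note that $\delta\le\mathcal D\le C\delta$.

The mean-field energy follows from $A_j\to\sqrt{N/L}\,x_{a,j}$ and $B_j\to\sqrt{M/L}\,x_{b,j}$. On nonnegative profiles it equals the potential of Refs. [3,4] up to a constant. With $f_\sigma=|x_\sigma|^2-1$, its excess over the uniform value is

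$$
\Delta E=\sum_\sigma N_\sigma\epsilon_\sigma\mathcal E(x_\sigma)+\tfrac12\big\langle NG_af_a^2+MG_bf_b^2+2w\sqrt{NM}f_af_b\big\rangle.\tag{2}
$$

The last term is nonnegative for $|w|\le w_c$, so we study the sign of $\mathcal E$.

### A. A sharp inequality on the ring

**Lemma.** *If $L\ge6$, then $\mathcal E(x)\gtrsim\delta(x)^2$.*

*Proof.* It suffices to treat real profiles. Indeed, $\mathcal E(x)-\mathcal E(|x|)=\mathcal D(x)-\mathcal D(|x|)\ge0$, so the real case gives $\delta(x)\le\mathcal D(|x|)+\mathcal E(x)\lesssim\mathcal E(x)^{1/2}$.

For real $x$, replacing $\hat x_k$ by $|\hat x_k|$ preserves the norm, $\mathcal D$ and $\delta$, and cannot decrease $\langle x^4\rangle$. We therefore assume $\hat x_k=\hat x_{-k}\ge0$. Write $x=a+h$ with $a=\hat x_0$, and set $m_k=\kappa_k-1$ and $Q=\sum_{k\ne0}m_k\hat x_k^2$. Since $a^2+\delta=1$,

$$
4\mathcal E=4Qa^2-4a\langle h^3\rangle+5\delta^2+4Q\delta-\langle h^4\rangle.\tag{3}
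$$

*(1) Six sites.* Put $(v,s,r)=(\hat x_1,\hat x_2,\hat x_3)$. Then $Q=4s^2+3r^2$, $\delta=2v^2+2s^2+r^2$, and

$$
\langle h^3\rangle=6v^2s+12vsr+2s^3,
$$

$$
\langle h^4\rangle=6v^4+6s^4+r^4+36v^2s^2+12(v^2+s^2)r^2+8v^3r+24vrs^2.
$$

Substitution in Eq. (3) yields

$$
\begin{aligned}4\mathcal E={}&(4as-3v^2-s^2-2vr)^2+12\big(ar-\tfrac43vs\big)^2+45s^4+16r^4\\&+v^2(5v^2-20vr+28r^2)+s^2\big(\tfrac{26}3v^2-28vr+48r^2\big).\end{aligned}
$$

Both quadratic forms on the second line are positive definite, which proves the claim.

*(2) Seven or more sites.* Write $h=2v\cos\theta+z$, where $z$ has Fourier coefficients $z_k\ge0$ supported on $I=\{2,\dots,L-2\}$. Let $t=\langle z^2\rangle$. If $t=0$, then $4\mathcal E=14v^4$, so assume $t>0$. Set $b_k=\sum_lz_lz_{k-l}$ and $B^2=\sum_{k\ne0}b_k^2=\langle z^4\rangle-t^2$.

For $L\ge7$ one has

$$
m_{\pm2}>\tfrac{20}9,\qquad m_{\pm3}>4,\qquad m_k>5\quad(4\le k\le L-4).
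$$

With $\phi=\pi/L$, the identity $1/m_k=\frac12\tan\phi\,[\cot(k-1)\phi-\cot(k+1)\phi]$ telescopes to $\sum_I1/m_k=(3-\tan^2\phi)/2$, as in Ref. [13]. Cauchy-Schwarz gives $\max z^2\le3Q/2$, and hence

$$
B^2\le(\tfrac32Q-t)\,t.\tag{4}
$$

The moments in Eq. (3) are $\delta=2v^2+t$ and

$$
\langle h^3\rangle=6v^2z_2+6vb_1+\sum_kz_kb_k,
$$

$$
\langle h^4\rangle=6v^4+8v^3z_3+12v^2(t+b_2)+4v\sum_k(z_{k-1}+z_{k+1})b_k+t^2+B^2.
$$

Define an even sequence on $I$ by

$$
\beta_2=2z_3,\qquad\beta_3=4z_2+3z_4,\qquad\beta_k=3(z_{k-1}+z_{k+1})\quad(4\le k\le L-4).
$$

Each product $z_kz_{k+1}$ has total weight six in $\sum_Iz_k\beta_k$, so this sum equals $6b_1$. Thus $\langle h^3\rangle=\sum_Iz_k\Phi_k$, with $\Phi_k=3v^2\mathbf 1_{k=\pm2}+v\beta_k+b_k$. Completing squares gives

$$
4Qa^2-4a\langle h^3\rangle\ge-\sum_I\Phi_k^2/m_k .
$$

Expanding and using $1/m_k\le0.45$, we obtain

$$
\begin{aligned}4\mathcal E\ge{}&5.9v^4-18.8v^3z_3+v^2\Big(8Q+8t-17.4b_2-\sum_I\frac{\beta_k^2}{m_k}\Big)\\&-v\sum_{k\ne0}\gamma_kb_k+4t^2+4Qt-1.45B^2.\end{aligned}\tag{5}
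$$

Here $\gamma_k=4(z_{k-1}+z_{k+1})+2\beta_k/m_k$, the last term being present only on $I$. Since $0\le\gamma_k\le6(z_{k-1}+z_{k+1})$, we have $\sum_{k\neq0}\gamma_kb_k\le12\sqrt t\,B$.

Next, $5.9v^4-18.8v^3z_3\ge0.1v^4-15.4v^2z_3^2$. To control the resulting coefficient of $v^2$, apply $2z_kz_{k+2}\le z_k^2+z_{k+2}^2$ to the nonzero terms of $b_2$, and use

$$
\frac{\beta_2^2}{m_2}\le1.8z_3^2,\qquad\frac{\beta_3^2}{m_3}\le7z_2^2+5.25z_4^2,\qquad\frac{\beta_k^2}{m_k}\le4.5(z_{k-1}^2+z_{k+1}^2)\quad(4\le k\le L-4),
$$

together with their mirror images. The weight of each $z_k^2$ is at most as follows.

| Term | $k=\pm2$ | $k=\pm3$ | other $k\in I$ |
|---|---|---|---|
| $15.4z_3^2$ | 0 | 7.7 | 0 |
| $17.4b_2$ | 8.7 | 8.7 | 17.4 |
| $\sum_I\beta_l^2/m_l$ | 7 | 7.05 | 10.5 |
| Total | 15.7 | 23.45 | 27.9 |

Each total is less than $4m_k+8$, so the coefficient of $v^2$ is at least $4Q$. Finally, $4Qv^2-12v\sqrt t\,B\ge-9tB^2/Q$. With $\tau=Q/t$, Eqs. (4) and (5) give

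$$
4\mathcal E\ge0.1v^4+t^2\big(1.825\,\tau+9/\tau-8.05\big)\ge0.1v^4+0.05t^2,
$$

because $2\sqrt{9\times1.825}>8.1$. ∎

### B. Global minimum of the mixture

**Theorem 1.** *In classes (I) and (II), the uniform state minimizes the mean-field energy if and only if $|w|\le w_c$. In that range, with $\delta=\delta(x_a)+\delta(x_b)$,*

$$
\Delta E\gtrsim N\delta^2.\tag{6}
$$

*For each of $L=3,4,5$ and each sign of $w$, there are mixtures with $|w|<w_c$ whose minimizer is not uniform.*

*Proof.* For $|w|>w_c$ the Hessian at the uniform state has a negative direction. In class (I), Eq. (6) follows from Eq. (2) and the Lemma.

In class (II), $\Delta E$ is affine in $w$, so it suffices to check the endpoints. At $w=0$ we have $\Delta E\ge N\epsilon\delta$. At $w=w_c=u+\epsilon/2$,

$$
\frac{\Delta E}N=\epsilon\Big[\mathcal D(x_a)+\mathcal D(x_b)+\frac{\langle f_af_b\rangle}2\Big]+\frac u2\langle(f_a+f_b)^2\rangle\ge\epsilon\Big[\delta+\frac{s^2-1}2\Big],
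$$

where $s=|\langle\bar x_ax_b\rangle|$. The sum of the projectors onto $x_a$ and $x_b$ has norm $1+s$. Testing it on the constant profile gives $s\ge1-\delta$. The last bracket is therefore at least $\delta^2/2$ for $\delta\le1$, and at least $\delta-\frac12\ge\delta^2/4$ for $1\le\delta\le2$.

For the counterexamples, normalize the profiles

$$
(2,1,1),\qquad(4,2,1,2),\qquad(4,2,1,1,2).
$$

Before normalization, $4\mathcal D\langle x^2\rangle-\langle x^4\rangle+\langle x^2\rangle^2$ equals, respectively,

$$
-\frac29,\qquad-\frac{31}{16},\qquad\frac{52\sqrt5}{25}-\frac{514}{25}.
$$

Only the signs matter. The first two values are negative. For the third profile, $\mathcal D=(5+\sqrt5)/5$, $\langle x^2\rangle=26/5$ and $\langle x^4\rangle=58$. The last number displayed is the value of $2\mathcal D\langle x^2\rangle-\langle x^4\rangle+\langle x^2\rangle^2$; adding the remaining $2\mathcal D\langle x^2\rangle$ gives the required quantity, $(104\sqrt5-254)/25<0$. Hence each of these rings has a profile $x_*$ with $\mathcal E(x_*)<0$.

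For twin species at $w=-w_c$, take $x_a=x_b=x_*$. The last term of Eq. (2) vanishes, and $\Delta E<0$.

At $w=+w_c$, take $x_b=x_*$ and $x_a=\sqrt{1-\eta f_b}$, with $\eta=\sqrt{MG_b/(NG_a)}$. That term vanishes again. As $u_a\to\infty$ one has $\eta\to0$ and $\mathcal E(x_a)\to0$, so $\Delta E<0$ for large $u_a$.

Both strict inequalities persist for slightly smaller $|w|$. ∎

The conjecture of Ref. [4] thus holds for all parameters precisely when $L\ge6$.

## IV. Diagonalization through the spectral collapse

From now on the mixture belongs to class (I) or (II). Fix the sign of $w$, and let $w_*=\pm w_c$ have that sign.

### A. Quartic coupling of the soft mode

Expanding the square roots in Eq. (1) gives

$$
H=E_0+H_2+N^{-1/2}H_3+N^{-1}H_4+\mathcal R.\tag{7}
$$

Here $H_3$ is an odd cubic polynomial and $H_4$ an even quartic polynomial in the mode operators, both with bounded coefficients. Their top-degree parts are the Taylor terms of $\Delta E$ at

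$$
x_\sigma=\sqrt{1-\langle|h_\sigma|^2\rangle}+h_\sigma,\qquad h_\sigma=\sum_\alpha\varphi_\alpha\frac{X_{\sigma\alpha}+iP_{\sigma\alpha}}{\sqrt{2N_\sigma}}.
$$

Translation invariance excludes terms cubic in $q$ when $L\ne3$. For $L=3$ they are excluded by species exchange, which sends $q$ to $-q$. Time reversal excludes $qqp$ and $qq\pi$. Consequently,

$$
H_3=\sum_i\nu_i^2y_i\zeta_i(q)+H_3',\qquad H_4=V^{0}(q)+H_4',
$$

where the $\zeta_i$ are quadratic forms and $V^0$ is a quartic form. Each monomial of $H_3'$ contains at most one $q$, and each monomial of $H_4'$ at most three.

Minimizing over the $y_i$ leaves the potential $V_w/N$, with $V_w=V^0-\frac12\sum_i\nu_i^2\zeta_i^2$. We define $\Gamma$ by $V_{w_*}/N=\Gamma|q|^4$ and compute it.

Put $e=(\sqrt{G_b},\mp\sqrt{G_a})$ and $Z=G_b/\epsilon_a+G_a/\epsilon_b$, and let $\vartheta$ be the polar angle of $q$. At $w_*$ the soft mode is

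$$
h^{(1)}_\sigma=\frac{e_\sigma|q|\cos(\theta-\vartheta)}{\sqrt{N_\sigma Z}},\qquad d_\sigma:=\big\langle (h^{(1)}_\sigma)^2\big\rangle=\frac{e_\sigma^2|q|^2}{2N_\sigma Z}.
$$

Its square drives only the profile $\cos2(\theta-\vartheta)$, whose mean square is

$$
\chi=\tfrac12\quad(L\ne4),\qquad\chi=\cos^22\vartheta\quad(L=4).
$$

Write the driven part of $h_\sigma$ as $\frac12(F_\sigma-d_\sigma)\cos2(\theta-\vartheta)$. The second-order part of $f_\sigma$ is then $F_\sigma\cos2(\theta-\vartheta)$. With $\kappa=\kappa_2=4\cos^2(\pi/L)$, Eq. (3) gives the fourth-order part of $\mathcal E(x_\sigma)$ as

$$
d_\sigma^2+\frac\chi4\big[(\kappa-1)F_\sigma^2-2(\kappa+2)d_\sigma F_\sigma+(\kappa+4)d_\sigma^2\big].
$$

At $w_*$ the last term of Eq. (2) is the square of an expression that vanishes at first order. It contributes $\frac\chi4Y^T(\mathsf T_1+2\mathsf U)Y$, where $Y_\sigma=\sqrt{N_\sigma}F_\sigma$. Minimizing the sum over $Y$ yields

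$$
\Gamma=\frac{1}{16Z^2}\,J^T\Big[\big(4+\chi(\kappa+4)\big)\mathsf T_1^{-1}-\chi(\kappa+2)^2(\mathsf T_2+2\mathsf U)^{-1}\Big]J,\tag{8}
$$

where $J=(\epsilon_aG_b/\sqrt N,\ \epsilon_bG_a/\sqrt M)$ and $\mathsf U$ is evaluated at $w_*$. For the twin trimer, the inverse is taken on the symmetric channel, which contains $J$.

The coupling $\Gamma$ is of order $1/N$, and Eq. (6) shows that it is strictly positive. It depends on $\vartheta$ only for $L=4$.

### B. Energy eigenvalues

Let $c_i$ be the annihilator of the oscillator $(y_i,\pi_i)$. Set $E_*=E_0+\frac12\sum_i\nu_i$ and

$$
K=\tfrac12p^2+\tfrac12\Omega^2q^2+\Gamma|q|^4+\sum_i\nu_ic_i^\dagger c_i.
$$

We write $E_j(\cdot)$, $j=0,1,\dots$, for eigenvalues in increasing order, counted with multiplicity.

**Theorem 2.** *Fix $\Lambda>0$. For all large $N$, all $|w|\le w_c+\Lambda N^{-2/3}$, and every $j$ with $E_j(K)\le\Lambda$,*

$$
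\big|E_j(H)-E_*-E_j(K)\big|\le CN^{-1/6}\big(|E_j(K)|+N^{-1/3}\big).\tag{9}
$$

*The constant is independent of $j$.*

*Proof.*

*(1) A bound on the number of excitations.* For a normalized state $\psi$, let $d\mu$ be the probability measure on pairs of normalized profiles with density proportional to $|(x_a^{\otimes N}\otimes x_b^{\otimes M},\psi)|^2$. We use the following coherent-state identity [15]. The expectation of an antinormally ordered monomial with $n$ annihilators and $n$ creators of species $a$ equals $(N+L)\cdots(N+L+n-1)$ times the $\mu$-average of that monomial at $A_j=x_{a,j}/\sqrt L$. Species $b$ contributes the analogous factor.

Reordering $H$ costs $O(1)$, since $U_\sigma$ and $W$ are $O(1/N)$. Moreover, $\mathcal N_\sigma^2\le\sum_{\alpha,\beta}a_{\sigma\alpha}a_{\sigma\beta}a^\dagger_{\sigma\beta}a^\dagger_{\sigma\alpha}$. Hence

$$
(\psi,H\psi)=E_0+\int\Delta E\,d\mu+O(1),\qquad(\psi,\mathcal N^2\psi)\lesssim N^2\int\delta^2d\mu.
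$$

Because $|\langle f_af_b\rangle|\lesssim\delta$, exceeding $w_c$ by $\Lambda N^{-2/3}$ lowers $\Delta E$ by at most $CN^{1/3}\delta$. Up to a bounded constant, this is absorbed by half of the lower bound (6). Therefore

$$
H-E_0\ge\frac{\mathcal N^2}{CN}-C.\tag{10}
$$

*(2) Displacement of the gapped modes.* Define

$$
\mathcal U=\exp\Big(iN^{-1/2}\sum_i\zeta_i(q)\pi_i\Big),\qquad K^\sharp=\mathcal UK\mathcal U^\dagger.
$$

For $|w|<w_c/2$ take $\mathcal U=1$ instead. The conjugation replaces $y_i$ by $y_i+\zeta_i/\sqrt N$, and $p$ by $\tilde p=p-N^{-1/2}\sum_i\pi_i\nabla\zeta_i$. Put $\tilde c_i=\mathcal Uc_i\mathcal U^\dagger$.

Since $\Omega^2\ge-CN^{-2/3}$, a negative quadratic term is absorbed by a fraction of $\Gamma|q|^4$ and a multiple of $N^{-1/3}$. For a large constant $C_0$, the norm $|\psi|_*^2=(\psi,(K^\sharp+C_0N^{-1/3})\psi)$ thus satisfies

$$
|\psi|_*^2\gtrsim\|\tilde p\psi\|^2+|\Omega^2|\,\|q\psi\|^2+\frac{\|q^2\psi\|^2}N+\sum_i\|\tilde c_i\psi\|^2+\frac{\|\psi\|^2}{N^{1/3}}.\tag{11}
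$$

We also need an analogue of Eq. (10). One has

$$
\mathcal U^\dagger\mathcal N\mathcal U\lesssim p^2+q^2+|q|^4/N+\sum_i(\pi_i^2+y_i^2+q^2\pi_i^2/N).
$$

The soft and gapped parts of $K$ act on different tensor factors, and $q^2\le\sqrt N(1+|q|^4/N)$. The right side is therefore at most $C\sqrt N(K+C)^2$. Operator monotonicity of the square root gives

$$
K^\sharp\ge C^{-1}(\mathcal N/\sqrt N)^{1/2}-C.\tag{12}
$$

*(3) Estimates at low excitation number.* Let $\psi$ lie in the subspace $\mathcal N\le\rho\sqrt N$, where the constant $\rho$ is fixed in step (5). Let $\ell$ denote any component of $q,p,c,c^\dagger$, and $\xi$ any component of $p,c,c^\dagger$. On vectors with $\mathcal N\le\rho\sqrt N+4$, each $\ell$ has norm $O(N^{1/4})$.

Equation (11) gives $\|c_i\psi\|\lesssim|\psi|_*$ and $\|q\psi\|^2\le\|\psi\|\,\|q^2\psi\|\lesssim N^{2/3}|\psi|_*^2$. Hence

$$
\|qc_i^\dagger\psi\|^2=\|qc_i\psi\|^2+\|q\psi\|^2\lesssim N^{2/3}|\psi|_*^2,
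$$

and so $\|(p-\tilde p)\psi\|\lesssim N^{-1/6}|\psi|_*$. It follows that

$$
\begin{gathered}\|p\psi\|+\|c_i\psi\|\lesssim|\psi|_*,\\ \|\ell\psi\|+\|\ell\xi\psi\|+\|\xi\ell\psi\|\lesssim N^{1/3}|\psi|_*,\qquad\|\ell\ell'\psi\|\lesssim N^{1/2}|\psi|_*.\end{gathered}\tag{13}
$$

For $\xi=p$ or $c$, the product bound uses the $O(N^{1/4})$ norm of $\ell$. For $\xi=c^\dagger$ it uses $\|c^\dagger\ell\psi\|^2=\|c\ell\psi\|^2+\|\ell\psi\|^2$. Commutators cost only $\|\psi\|\lesssim N^{1/6}|\psi|_*$.

*(4) Comparison of the quadratic forms.* We claim that on this subspace

$$
|(\psi,(H-E_*-K^\sharp)\psi)|\lesssim N^{-1/6}|\psi|_*^2.\tag{14}
$$

The expansion $\sqrt{1-s}=1-s/2+O(s^2)$ bounds the remainder in Eq. (7):

$$
|(\psi,\mathcal R\psi)|\lesssim N^{-5/4}\|(\mathcal N+1)\psi\|^2\lesssim N^{-1/4}|\psi|_*^2.
$$

If $|w|<w_c/2$, all modes are gapped and $|\psi|_*^2\gtrsim(\psi,(\mathcal N+1)\psi)$. Every cubic or quartic term is then $O(N^{-1/4})|\psi|_*^2$, which proves Eq. (14).

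Otherwise,

$$
H-E_*-K^\sharp=\frac{p^2-\tilde p^2}2+\frac{H_3'}{\sqrt N}+\frac{H_4'}N+\frac{V_w-V_{w_*}}N+\mathcal R.
$$

The first term is $O(N^{-1/6})|\psi|_*^2$ by step (3).

Each cubic monomial of $H_3'$ contains at least two factors $\xi$. Order it so that either $p$ or $c$ stands on the far right, or $c^\dagger$ on the far left. Cauchy-Schwarz and Eq. (13) then bound its expectation by $CN^{1/3}|\psi|_*^2$.

The reordering may leave a linear operator, which we remove by averaging over the translations of the ring. Translations leave $H_3'$ invariant. They preserve the chosen form of ordering, since they act separately on $q$, $p$ and $c$. The average of any linear operator vanishes, because no excited mode has zero momentum. Thus $H_3'/\sqrt N$ contributes $O(N^{-1/6})|\psi|_*^2$.

Each quartic monomial of $H_4'$ contains a factor $\xi$. Splitting it into two pairs gives the bound $CN^{5/6}|\psi|_*^2$, and terms of lower degree are at most $CN^{2/3}|\psi|_*^2$. After division by $N$, both are of the required size.

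Finally, the normal modes depend smoothly on $w\ne0$, and $|w-w_*|\lesssim|\Omega^2|$. The term $(V_w-V_{w_*})/N$ is therefore bounded by $CN^{-1/2}|\Omega^2|\,\|q\psi\|^2\lesssim N^{-1/2}|\psi|_*^2$. This proves Eq. (14).

*(5) Comparison of the eigenvalues.* Set $S_1=H-E_*+C_0N^{-1/3}$ and $S_2=K^\sharp+C_0N^{-1/3}$. Choose smooth real functions with $g_0^2+g_1^2=1$, where $g_0=1$ on $[0,\frac12]$ and $g_0=0$ on $[1,\infty)$. Evaluate them at $\mathcal N/(\rho\sqrt N)$. By Eqs. (10) and (12), we can fix $\rho$ so that both $S_1$ and $S_2$ are at least $\Lambda+2$ on the range of $g_1$.

For either operator,

$$
S-g_0Sg_0-g_1Sg_1=\tfrac12\sum_{n=0,1}[g_n,[g_n,S]].
$$

Both change $\mathcal N$ by at most four, and their blocks in the transition region have norm $O(\sqrt N)$. The right side thus has norm at most $\eta=CN^{-1/2}$.

Suppose $E=E_j(S)\le\Lambda+1$, and let $\psi\neq0$ lie in the span of the first $j+1$ eigenvectors of $S$. Then

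$$
(g_0\psi,Sg_0\psi)\le(E+\eta)\|\psi\|^2-(\Lambda+2)\|g_1\psi\|^2\le(E+\eta)\|g_0\psi\|^2.
$$

The first inequality also excludes $g_0\psi=0$. The vectors $g_0\psi$ therefore form a $(j+1)$-dimensional trial space for the other operator $S'$. Equation (14) and the min-max principle give

$$
E_j(S')\le(1+CN^{-1/6})\big(E_j(S)+\eta\big).
$$

Applying this first with $S=S_2$ and then with $S=S_1$ proves Eq. (9). ∎

## V. The critical region and the ring trimer

*(1) Critical levels.* Let $L\ne4$, and let $\lambda_j(\mu)$ be the eigenvalues of $-\nabla^2+\mu r^2+r^4$ in the plane. For fixed $j$ and $|w-w_*|\le\Lambda N^{-2/3}$, rescaling $q$ in Theorem 2 gives

$$
E_j(H)=E_*+\Big(\frac\Gamma4\Big)^{1/3}\lambda_j\!\left(\frac{\Omega^2}{(2\Gamma)^{2/3}}\right)+O(N^{-1/2}).\tag{15}
$$

This covers both sides of the collapse, including couplings at which the Bogoliubov frequency is imaginary. For $L=4$ the same scaling holds with the anisotropic potential of Eq. (8).

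*(2) The trimer.* For repulsive twin species, Eq. (8) becomes

$$
\Gamma=\frac{\epsilon^3}{32N}\left[4+\chi\left(\kappa+4-\frac{(\kappa+2)^2}{\kappa+1+4u/\epsilon}\right)\right].
$$

The trimer has $\epsilon=3T$, $\kappa=1$ and $\chi=\frac12$. At the coupling $W_c=U+9T/(2N)$, where the gap of Ref. [1] vanishes, the true gap is

$$
E_1(H)-E_0(H)=\frac{3T}8\left(\frac{51T+52u}{3T+2u}\right)^{1/3}\frac{\lambda_1(0)-\lambda_0(0)}{N^{1/3}}+O(N^{-1/2}).
$$

The pure number $\lambda_1(0)-\lambda_0(0)$ is positive because the oscillator's ground state is nondegenerate.

*(3) Ground-state depletion.* In the critical window, the mean number of excited bosons in the ground state $\psi$ is of exact order $N^{1/3}$. To see this, note that step (5) and Eq. (14) give $|g_0\psi|_*^2\lesssim N^{-1/3}$ and $\|g_1\psi\|^2\lesssim(g_1\psi,S_1g_1\psi)\lesssim N^{-1/3}$. By Eqs. (13) and (10), the two pieces contribute $O(N^{1/3})$ and $O(N^{1/6})$ to $(\psi,\mathcal N\psi)$. Conversely, $\|pg_0\psi\|^2\lesssim N^{-1/3}$, so the uncertainty relation forces $\|qg_0\psi\|^2\gtrsim N^{1/3}$.

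*(4) Time evolution.* Equation (1) implies $H-E_0\le C(\mathcal N+1)$. If the initial state has on average $n$ excited bosons, energy conservation and Eq. (10) give

$$
\sup_t\,(\psi(t),\mathcal N\psi(t))\le C\sqrt{(n+1)N}
$$

for all $|w|\le w_c+\Lambda N^{-2/3}$. In the quadratic theory the soft mode is free at $w_c$, and the populations grow as $t^2$. In the full dynamics, the excited fraction stays $O(N^{-1/2})$ at all times for the weakly populated vortices considered in Ref. [1].

## VI. Concluding remarks

The Bogoliubov collapse marks the true mean-field border of the mixed phase for every mixture on a ring of at least six sites. The number six cannot be lowered, although repulsive twin species obey the same rule on all rings. In both classes, Eq. (9) extends the harmonic spectrum to a controlled description of the full Hamiltonian up to and across the collapse.

The quantum estimates are for fixed $L$ and large $N$, and do not address the thermodynamic limit. We do not claim that the error exponent in Eq. (9) or the all-time bound is optimal. For short rings outside class (II), we have shown that the transition can precede the collapse, but its exact location remains to be determined.

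## References

[1] V. Penna and A. Richaud, arXiv:1707.09934.

[2] V. Penna and A. Richaud, arXiv:1803.05467.

[3] A. Richaud, A. Zenesini, and V. Penna, arXiv:1901.11381.

[4] A. Richaud and V. Penna, arXiv:1903.09212.

[5] P. Buonsante, P. G. Kevrekidis, V. Penna, and A. Vezzani, Phys. Rev. E **75**, 016212 (2007).

[6] R. Seiringer, Commun. Math. Phys. **306**, 565 (2011).

[7] M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, arXiv:1211.2778.

[8] A. Michelangeli, P. T. Nam, and A. Olgiati, arXiv:1803.05413.

[9] P. T. Nam and R. Seiringer, arXiv:1402.1153.

[10] R. Botet and R. Jullien, Phys. Rev. B **28**, 3955 (1983); S. Dusuel and J. Vidal, Phys. Rev. Lett. **93**, 237204 (2004).

[11] R. Kanamoto, H. Saito, and M. Ueda, Phys. Rev. A **73**, 033611 (2006); see also G. M. Kavoulakis, arXiv:2601.07575.

[12] P. Exner, E. M. Harrell, and M. Loss, arXiv:math-ph/9901022.

[13] R. L. Frank and P. Ivanisvili, arXiv:2605.29035.

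[14] L. Chen, N. Lam, and G. Lu, arXiv:2610.05347.

[15] M. Lewin, P. T. Nam, and N. Rougerie, "Remarks on the quantum de Finetti theorem for bosonic systems," Appl. Math. Res. Express **2015**, 48 (2015).
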